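\documentclass[aps,prd,onecolumn,11pt,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newcommand{\br}[2]{\langle #1|#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Semi-inclusive production of hadrons of any spin in deep inelastic scattering beyond the leading twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-inclusive deep inelastic scattering with a polarized lepton, a polarized target of any spin, and a polarized produced hadron of any spin. We write the cross section in closed form and calculate every structure function in the parton model at its first nonvanishing power of $1/Q$, keeping all quark-gluon correlations and the quark mass. For a nucleon target and a spin-3/2 hadron, 128 of the 288 structure functions were known at the leading twist. We obtain the other 160, of which 128 are of order $1/Q$ and 32 are of order $1/Q^2$. All of them are determined by the two quark-quark correlators. We also prove sharp parton model bounds on the spin transfer from the target to the hadron. For the rank-3 tensor polarization of a spin-3/2 hadron, the bound is less than half of what the positivity of the cross section allows. It tests the current fragmentation mechanism without any input for the distribution or fragmentation functions.
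\end{abstract}
\maketitle

\section{Introduction}
\label{s.intro}

How the spin of a hadron is built from quarks and gluons, and how a quark passes its spin to the hadrons it produces, are two open questions of quantum chromodynamics. Semi-inclusive deep inelastic scattering (SIDIS) addresses both. When the transverse momentum of the detected hadron is small compared with the hard scale $Q$, the process is described by transverse momentum dependent (TMD) parton distribution functions (PDFs) and fragmentation functions (FFs)~\cite{Collins}. Each correlation among the spins and the azimuthal angles defines a structure function, which selects a particular combination of PDFs and FFs.

For a nucleon target and an unpolarized hadron there are 18 structure functions. Eight appear at the leading twist and eight at order $1/Q$~\cite{MT,BDGMMS}, and the factorization of the latter has been examined beyond tree level~\cite{VMS,EGS,RV}. Results of order $1/Q$ also exist for a produced spin-1/2 baryon~\cite{MT,YL} and for a spin-1 target~\cite{ZBKLZ}.

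The structure functions of longitudinal photons begin at order $1/Q^2$ and are less well known. Their parts proportional to twist-2 functions were derived recently~\cite{PV,BP}, and the unpolarized one has been estimated~\cite{BCGW}. Quark-gluon contributions of this order were obtained for inclusive scattering~\cite{EFP} and for jet production~\cite{WSCL}, where no FF enters. They are also known for the unpolarized Drell-Yan process at large $N_c$~\cite{Balitsky}, whose continuation to SIDIS is discussed in Ref.~\cite{BP}. None of these works treats a polarized produced hadron.

Hadrons of higher spin offer many more observables, and the polarization of the $\Omega$ can be measured from its decays~\cite{BES}. Zhao, Zhang, Liang, Liu, and Zhou classified the leading-twist FFs of spin-3/2 hadrons~\cite{Zhao22}. They then showed that SIDIS off a nucleon has 288 structure functions in this case, and calculated the 128 that survive at the leading twist~\cite{Zhao24}. Related work covers vector meson production~\cite{JC}, spin-3/2 targets~\cite{LK}, and the FFs of heavy hadrons of any spin~\cite{KLMS}, all at the leading twist. The kinematic analysis for targets of higher spin is outlined in Ref.~\cite{CW}.

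In this paper, we complete the calculation of Ref.~\cite{Zhao24} and extend it to any target spin $s$ and hadron spin $j$. The main result, Eqs.~\eqref{e.FT}--\eqref{e.FL}, gives every structure function at its first nonvanishing power. We work with amplitudes instead of the hadronic tensor. The longitudinal current starts at order $1/Q$, so its square gives the complete $1/Q^2$ term for longitudinal photons. The tree-level current at order $1/Q$ is known~\cite{BT,VMS,EGS}, and so is the helicity method for the kinematic analysis~\cite{DS,CW}. To our knowledge, the new results are the $1/Q$ terms for general $s$ and $j$, the full $1/Q^2$ terms for longitudinal photons with polarized hadrons, and the bounds~\eqref{e.bound} on the spin transfer.

Section~\ref{s.kin} contains the kinematic analysis. The structure functions are calculated in Sec.~\ref{s.parton}, and the bounds are proved in Sec.~\ref{s.bounds}. We summarize in Sec.~\ref{s.summary} and compare with known limits in the Appendix.

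\section{The differential cross section}
\label{s.kin}

In this section, we assume only one-photon exchange and a massless lepton.

\subsection{Kinematics and spin states}

The process is
\begin{align}
e^-(l)+A(P)\to e^-(l')+h(P_h)+X,
\end{align}
where the target has mass $M$ and spin $s$, and the hadron has mass $M_h$ and spin $j$. With $q=l-l'$ and $Q^2=-q^2$, we use
\begin{align}
x=\frac{Q^2}{2P\cdot q},\quad y=\frac{P\cdot q}{P\cdot l},\quad z=\frac{P\cdot P_h}{P\cdot q},\quad
\gamma=\frac{2Mx}{Q},\quad
\varepsilon=\frac{1-y-\gamma^2y^2/4}{1-y+y^2/2+\gamma^2y^2/4}.
\end{align}
In the target rest frame and in the Breit frame, the $z$ axis is along $\bm q$ and the $x$ axis is along $\bm P_{h\perp}$. The azimuth of $\bm P_{h\perp}$ from the lepton plane is $\phi_h$. The target spin refers to these axes. The hadron spin refers to its helicity axes in the target rest frame, with the same $y$ axis.

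For spin $s$ and $0\le\kappa\le K\le2s$, we define the real multipole matrices
\begin{align}
\langle m'|\tau_{K\kappa}|m\rangle=(-1)^\kappa\sqrt{2K+1}\,\langle s\,m;K\kappa|s\,m'\rangle,
\qquad \tau_{K,-\kappa}=\tau_{K\kappa}^\dagger .
\end{align}
With $\bm\Sigma$ the spin operator and $Y=e^{-i\pi\Sigma_y}$, they satisfy
\begin{align}
\Tr\tau_{K\kappa}^\dagger\tau_{K'\kappa'}=(2s+1)\delta_{KK'}\delta_{\kappa\kappa'},\quad
[\Sigma_z,\tau_{K\kappa}]=\kappa\,\tau_{K\kappa},\quad
Y\tau_{K\kappa}Y^\dagger=(-1)^K\tau_{K\kappa}^\dagger .
\label{e.tau}
\end{align}
The matrices $\tau_{N\nu}$ for spin $j$ are defined in the same way. The target density matrix $\rho$ and the hadron spin analyzer $R$ are
\begin{align}
\rho=\frac1{2s+1}\sum_{K,\kappa}t_{K\kappa}\tau_{K\kappa}^\dagger,\qquad
R=\sum_{N,\nu}r_{N\nu}\tau_{N\nu}^\dagger,\qquad t_{00}=r_{00}=1 .
\label{e.rho}
\end{align}
Here $R/(2j+1)$ is a density matrix, and $R=1$ gives the sum over hadron spins. We write
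\begin{align}
t_{K\kappa}=S_{K|\kappa|}\,e^{i\kappa(\phi_{K|\kappa|}-\phi_h)},\qquad
r_{N\nu}=S^h_{N|\nu|}\,e^{i\nu\phi^h_{N|\nu|}},
\end{align}
with real $S$ and $S^h$. The target angles are measured from the lepton plane and the hadron angles from the hadron plane. For $j=3/2$ and $N=3$, the components $|\nu|=0,1,2,3$ correspond to the polarizations $LLL$, $LLT$, $LTT$, and $TTT$ of Ref.~\cite{Zhao24}.

\subsection{The cross section in terms of structure functions}

Current conservation leaves three components of the current in the Breit frame,
\begin{align}
\cJ_\pm=\frac{J^1\pm iJ^2}{\sqrt2},\qquad
\cJ_0=J^0=\frac{2x\,P\cdot J}{Q\sqrt{1+\gamma^2}} .
\label{e.Jdef}
\end{align}
We regard $\mathcal A_\lambda=\langle P_h,X|\cJ_\lambda|P\rangle$ as a matrix from the target spin space to the hadron spin space, and define
\begin{align}
W_{\lambda'\lambda}(\rho,R)=\mathcal N\sum_X\delta^4(P+q-P_h-P_X)\,
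\Tr\big(\rho\,\mathcal A_{\lambda'}^\dagger R\,\mathcal A_\lambda\big).
\label{e.W}
\end{align}
The positive factor $\mathcal N$ is fixed by the usual normalization of the cross section, Eq.~\eqref{e.cs} below.

In the Breit frame with the $x$ axis turned into the lepton plane, the lepton momenta are $\frac Q2(\cosh\beta,\sinh\beta,0,\pm1)$, where $\sinh^2\beta=2\varepsilon/(1-\varepsilon)$. Boosting from $\beta=0$, one finds the lepton current $Q(\sinh\beta,\cosh\beta,i\lambda_e,0)$ for helicity $\lambda_e=\pm1$. Its contraction with $J^\mu$ is
\begin{align}
-Q\sum_\lambda \ell_\lambda e^{i\lambda\phi_h}\cJ_\lambda,\qquad
\ell_\pm=\frac{\cosh\beta\pm\lambda_e}{\sqrt2},\qquad \ell_0=-\sinh\beta .
\end{align}
Squaring this amplitude gives
\begin{align}
\frac{d\sigma}{dx\,dy\,dz\,d\phi_h\,d\psi\,dP_{h\perp}^2}
=\frac{\alpha^2}{xyQ^2}\frac{y^2}{2(1-\varepsilon)}\Big(1+\frac{\gamma^2}{2x}\Big)\mathcal F,
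\qquad
\mathcal F=\sum_I V_I\re\big(e^{in_I\phi_h}\cW_I\big),
\label{e.cs}
\end{align}
where $\psi$ is the azimuth of $l'$ about the beam. The six terms are listed in Table~\ref{t.blocks}.

\begin{table}[t]
\caption{The six terms of the cross section. Here $d=(2s+1)(2j+1)$, and $\delta=1$ if $s$ and $j$ are both integers and $\delta=0$ otherwise. The last three columns give the number of structure functions, its value for $(s,j)=(\frac12,\frac32)$, and the leading power found in Sec.~\ref{s.parton}.}
\label{t.blocks}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$I$ & $\cW_I$ & $V_I$ & $n_I$ & $\sigma_I$ & Number & $(\frac12,\frac32)$ & Power\\ \hline
$T$ & $(W_{++}+W_{--})/2$ & $1$ & 0 & 0 & $(d^2+\delta)/2$ & 32 & $1$\\
$C$ & $(W_{++}-W_{--})/2$ & $\lambda_e\sqrt{1-\varepsilon^2}$ & 0 & 1 & $(d^2-\delta)/2$ & 32 & $1$\\
$TT$ & $W_{-+}$ & $\varepsilon$ & 2 & 0 & $d^2$ & 64 & $1$\\
$LT$ & $-(W_{0+}+W_{-0})/\sqrt2$ & $\sqrt{2\varepsilon(1+\varepsilon)}$ & 1 & 0 & $d^2$ & 64 & $1/Q$\\
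$LT'$ & $-(W_{0+}-W_{-0})/\sqrt2$ & $\lambda_e\sqrt{2\varepsilon(1-\varepsilon)}$ & 1 & 1 & $d^2$ & 64 & $1/Q$\\
$L$ & $W_{00}$ & $\varepsilon$ & 0 & 0 & $(d^2+\delta)/2$ & 32 & $1/Q^2$
\end{tabular}
\end{ruledtabular}
\end{table}

Hermiticity and parity, the latter in the form of the reflection in the hadron plane, require
\begin{align}
W_{\lambda'\lambda}^*=W_{\lambda\lambda'},\qquad
W_{\lambda'\lambda}(\rho,R)=W_{-\lambda',-\lambda}(Y\rho Y^\dagger,YRY^\dagger).
\label{e.sym}
\end{align}
The first condition says that $\cW_T$, $\cW_C$, and $\cW_L$ are real and that the six $\cW_I$ determine $W$. The second then reads $\cW_I(\rho,R)^*=(-1)^{\sigma_I}\cW_I(Y\rho Y^\dagger,YRY^\dagger)$. By Eq.~\eqref{e.tau}, the reflection sends $t_{K\kappa}$ to $(-1)^Kt_{K\kappa}^*$ and $r_{N\nu}$ to $(-1)^Nr_{N\nu}^*$. Since $\cW_I$ is bilinear in $\rho$ and $R$, the general solution is
\begin{align}
\cW_I=\sum_{K,\kappa,N,\nu}t_{K\kappa}\,r_{N\nu}\,(-i)^{K+N+\sigma_I}F^I_{K\kappa,N\nu},
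\label{e.WF}
\end{align}
with real structure functions $F^I_{K\kappa,N\nu}(x,z,Q^2,P_{h\perp}^2)$. The cross section is therefore given by
\begin{align}
\mathcal F=\sum_I V_I\sum_{K,\kappa,N,\nu}&S_{K|\kappa|}S^h_{N|\nu|}F^I_{K\kappa,N\nu}\nonumber\\
&\times\cos\Big[n_I\phi_h+\kappa(\phi_{K|\kappa|}-\phi_h)+\nu\phi^h_{N|\nu|}-\frac\pi2(K+N+\sigma_I)\Big].
\label{e.angular}
\end{align}

The only remaining condition is the reality of $\cW_I$ for $I=T,C,L$, which gives
\begin{align}
F^I_{K,-\kappa,N,-\nu}=(-1)^{K+N+\sigma_I}F^I_{K\kappa,N\nu}.
\label{e.real}
\end{align}
This selects the fixed space of an involution on $d^2$ coefficients. The trace of the involution is $\sum_{K,N}(-1)^{K+N+\sigma_I}=(-1)^{\sigma_I}\delta$, which gives the numbers in Table~\ref{t.blocks}. Their sum is $(9d^2+\delta)/2$. It equals 18, 41, and 288 for $(s,j)=(\frac12,0)$, $(1,0)$, and $(\frac12,\frac32)$. In the last case, Eq.~\eqref{e.angular} is the cross section of Ref.~\cite{Zhao24}, up to constant factors in the structure functions and the choice of spin axes.

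\section{The calculation in the parton model}
\label{s.parton}

In this section, we take $P_{h\perp}/z$ and all masses to be of order $\Lambda\ll Q$. The parton model has the same meaning as in Refs.~\cite{MT,BDGMMS,Zhao24}. The hard scattering is at tree level, and there are two sectors of collinear fields whose matrix elements factorize. We label the target sector by $t$ and the hadron sector by $h$. Gluons that connect either sector to the hard scattering are kept.

\subsection{The current to order $1/Q$}

For any vector we write $a^\pm=a^0\pm a^3$ and $a_{T\chi}=a^1+i\chi a^2$, with $\chi=\pm$ and $\bar\chi=-\chi$. We use the frame in which $P$ and $P_h$ are back to back. Up to relative corrections of order $\Lambda^2/Q^2$,
\begin{align}
P^-=Q/x,\qquad P_h^+=zQ,\qquad q^+=-q^-=Q,\qquad \bm q_T=-\bm P_{h\perp}/z .
\end{align}
The hadron spin axes of Sec.~\ref{s.kin} are those of this frame. The target spin axes differ from them by the angle between $\bm q$ and $\bm P_h$ in the target rest frame, which is of order $\Lambda^2/Q^2$. To the same accuracy, Eq.~\eqref{e.Jdef} gives $\cJ_0=J^+$, and $\cJ_\chi$ differs from $J_{T\chi}/\sqrt2$ by a term of order $(q_T/Q)\cJ_0$.

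We write the Weyl components of a quark of mass $m$ as $\psi_R=(u_+,v_+)^{\mathsf T}$ and $\psi_L=(-v_-,u_-)^{\mathsf T}$. With $\pi^\mu=i\partial^\mu+g_sA^\mu$, the Dirac equation $(\pi^0\mp\bm\sigma\cdot\bm\pi)\psi_{R,L}=m\psi_{L,R}$ becomes
\begin{align}
\pi^-u_\chi=\pi_{T\bar\chi}v_\chi-\chi m\,v_{\bar\chi},\qquad
\pi^+v_\chi=\pi_{T\chi}u_\chi+\chi m\,u_{\bar\chi},
\label{e.dirac}
\end{align}
and the current for unit charge is
\begin{align}
J^+=2\sum_\chi u_\chi^\dagger u_\chi,\qquad J^-=2\sum_\chi v_\chi^\dagger v_\chi,\qquad
J_{T\chi}=2\big(u_\chi^\dagger v_\chi+v_{\bar\chi}^\dagger u_{\bar\chi}\big).
\label{e.current}
\end{align}

The tree diagrams are summed by solving Eq.~\eqref{e.dirac} in the fields of the two sectors~\cite{BT}. The large gluon components $A^{t-}$ and $A^{h+}$ produce the usual gauge links, including the pieces at infinity~\cite{BMP}. We absorb these links into the fields of each sector, which removes the two components. The transverse fields $A^t_T$ and $A^h_T$ are of order $\Lambda$. The other components, and the gluon field generated jointly by the two sectors, are of order $\Lambda^2/Q$ and do not enter at first order.

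At lowest order, $v_\chi$ is the good component $\xi_\chi$ of the target sector and $u_\chi$ is the good component $\zeta_\chi$ of the hadron sector. One iteration of Eq.~\eqref{e.dirac} gives
\begin{align}
u_\chi&=\zeta_\chi+\frac1{i\partial^-}\big(\eta_\chi+g_sA^h_{T\bar\chi}\xi_\chi\big),
\qquad \eta_\chi\equiv\pi^t_{T\bar\chi}\xi_\chi-\chi m\,\xi_{\bar\chi},\label{e.u}\\
v_\chi&=\xi_\chi+\frac1{i\partial^+}\big(\pi^h_{T\chi}\zeta_\chi+\chi m\,\zeta_{\bar\chi}+g_sA^t_{T\chi}\zeta_\chi\big),\label{e.v}
\end{align}
where $\pi^t$ and $\pi^h$ contain the gluon field of one sector only.

A term in Eq.~\eqref{e.current} can absorb the photon only if it contains fields of both sectors. The target fields then remove a total momentum $k$ with $k^-=Q$, and the hadron fields create $p=k+q$ with $p^+=Q$. In $J^\pm$ the inverse derivatives act on all fields that carry the relevant large component, so both equal $1/Q$. With the notation
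\begin{align}
\xi^h_\chi=\zeta_\chi^\dagger,\qquad \eta^h_\chi=\zeta_\chi^\dagger\,g_sA^h_{T\bar\chi},
\end{align}
the terms that transfer a quark from the target sector to the hadron sector are
\begin{align}
\cJ_\chi=\sqrt2\,\xi^h_\chi\xi_\chi,\qquad
\cJ_0=\frac2Q\sum_\chi\big(\xi^h_\chi\eta_\chi+\eta^h_\chi\xi_\chi\big).
\label{e.J}
\end{align}
This is the tree-level current of Refs.~\cite{BT,VMS,EGS} in helicity form. Antiquarks give the same expression by charge conjugation. The gluon and mass terms cancel in $J^--J^+$, leaving $\frac Q2(J^--J^+)=\sum_\chi q_{T\bar\chi}\xi^h_\chi\xi_\chi=\bm q_T\cdot\bm J_T$, so the current is conserved.

Equations~\eqref{e.u} and \eqref{e.v} produce one more type of first-order term, with both quark fields in one sector and a gluon in the other. Such terms transfer a color octet and cannot interfere with Eq.~\eqref{e.J}, which transfers a triplet. They occur in $J_{T\chi}$, where their square is a $1/Q^2$ correction. They do not occur in $J^+$, because $u_\chi$ has no target quark field at lowest order and no hadron quark field in its first-order part. Hence $\cJ_0$ vanishes at order $Q^0$, and Eq.~\eqref{e.J} is its complete $1/Q$ term. It follows that Eq.~\eqref{e.J} determines $W_{\chi'\chi}$ at order $Q^0$, $W_{0\chi}$ at order $1/Q$, and $W_{00}$ at order $1/Q^2$.

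\subsection{PDFs and FFs up to twist 4}

For $O,O'\in\{\xi_\pm,\eta_\pm\}$, we define two Hermitian $4\times4$ matrices,
\begin{align}
\br{O'}{O}_t&=\int\frac{dw^+d^2\bm w_T}{(2\pi)^3}e^{ik\cdot w}\,
\Tr\big[\rho\,\langle P|O'^\dagger(0)O(w)|P\rangle\big]\Big|_{w^-=0},\label{e.gramt}\\
\br{O'}{O}_h&=\frac1{2zN_c}\sum_X\int\frac{dw^-d^2\bm w_T}{(2\pi)^3}e^{ip\cdot w}
\langle0|O'^{h\dagger}(w)|P_h,X\rangle R\,\langle P_h,X|O^h(0)|0\rangle\Big|_{w^+=0}.\label{e.gramh}
\end{align}
These contain up to two gluon fields, but they need no input beyond the quark-quark correlators $\Phi$ and $\Delta$ of Ref.~\cite{Zhao24}. Indeed, Eq.~\eqref{e.dirac} applied within each sector gives
\begin{align}
\eta_\chi=k^-u^t_\chi,\qquad
\eta^h_\chi=p^+v^{h\dagger}_\chi-p_{T\bar\chi}\,\xi^h_\chi-\chi m\,\xi^h_{\bar\chi},
\label{e.eom}
\end{align}
where $u^t$ and $v^h$ are the bad components of the collinear quark fields.

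We arrange the 16 real entries of the target matrix as
\begin{align}
f,\,g&=\tfrac12\big(\br{\xi_+}{\xi_+}\pm\br{\xi_-}{\xi_-}\big), & h&=\br{\xi_-}{\xi_+},\nonumber\\
f',\,g'&=\tfrac12\big(\br{\eta_+}{\xi_+}\pm\br{\xi_-}{\eta_-}\big), &
h',\,e'&=\tfrac12\big(\br{\eta_-}{\xi_+}\pm\br{\xi_-}{\eta_+}\big),\nonumber\\
f'',\,g''&=\tfrac12\big(\br{\eta_+}{\eta_+}\pm\br{\eta_-}{\eta_-}\big), & h''&=\br{\eta_-}{\eta_+}.
\label{e.defs}
\end{align}
The upper sign belongs to the first function of each pair. The three lines have twist 2, 3, and 4. The same combinations of the hadron matrix are denoted by $D,G,H$, by $D',G',H',E'$, and by $D'',G'',H''$.

In both sectors, $\xi_\chi$ raises the angular momentum along $z$ by $\chi/2$ and $\eta_\chi$ lowers it by $\chi/2$. Each function therefore acquires a phase $e^{in\theta}$ when the transverse momentum and the spin state are rotated by an angle $\theta$. The reflection $y\to-y$ acts as $\psi_{R,L}\to i\sigma_2\psi_{L,R}$, that is, as $O_\chi\to\chi O_{\bar\chi}$ on all four operators. Combined with complex conjugation, it sends $\br{O'_{\chi'}}{O_\chi}$ to $\chi\chi'\br{O_{\bar\chi}}{O'_{\bar\chi'}}$, and so multiplies each function by a sign $(-1)^\sigma$. The values, which are the same for the FFs, are
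\begin{align}
\begin{array}{c|ccc|cccc|ccc}
 & f & g & h & f' & g' & h' & e' & f'' & g'' & h''\\ \hline
n & 0 & 0 & 1 & 1 & 1 & 0 & 0 & 0 & 0 & -1\\
\sigma & 0 & 1 & 1 & 0 & 1 & 1 & 0 & 0 & 1 & 1
\end{array}
\label{e.charges}
\end{align}
The argument that led to Eq.~\eqref{e.WF} now gives, for any PDF $\varphi$ and any FF $\Psi$ in this list,
\begin{align}
\varphi&=\sum_{K,\kappa}t_{K\kappa}(-i)^{K+\sigma_\varphi}e^{i(n_\varphi-\kappa)\phi_k}\,\varphi_{K\kappa}(x,\bm k_T^2),\nonumber\\
\Psi&=\sum_{N,\nu}r_{N\nu}(-i)^{N+\sigma_\Psi}e^{i(n_\Psi-\nu)\phi_p}\,\Psi_{N\nu}(z,\bm p_T^2).
\label{e.multi}
\end{align}
The scalar functions $\varphi_{K\kappa}$ and $\Psi_{N\nu}$ are real, and the azimuths $\phi_k$ and $\phi_p$ are measured from $\bm P_{h\perp}$. The conjugate $\Psi^*$ has an expansion of the same form, with
\begin{align}
n_{\Psi^*}=-n_\Psi,\qquad \sigma_{\Psi^*}=\sigma_\Psi,\qquad
(\Psi^*)_{N\nu}=(-1)^{N+\sigma_\Psi}\Psi_{N,-\nu}.
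\label{e.conj}
\end{align}
The functions $D,G,D'',G''$ equal their conjugates, as do the corresponding PDFs. There are thus $2(2j+1)^2$ scalar FFs at twist 2, $4(2j+1)^2$ at twist 3, and $2(2j+1)^2$ at twist 4. The first number is known~\cite{Zhao22,KLMS}. For spin 3/2, the 32 leading-twist FFs are joined by 64 at twist 3 and 32 at twist 4.

\subsection{The structure functions}

We use the transverse momentum convolution
\begin{align}
\cC[\,\cdots]=x\sum_ae_a^2\int d^2\bm k_T\,d^2\bm p_T\,\delta^2(\bm k_T-\bm p_T-\bm P_{h\perp}/z)\,[\,\cdots],
\end{align}
where $a$ runs over quarks and antiquarks. Both $\xi$ and $\eta$ are color triplets, so all terms have the same color factor, which is included in Eq.~\eqref{e.gramh}. No expansion in $1/N_c$ is needed. Inserting Eq.~\eqref{e.J} into Eq.~\eqref{e.W} and factorizing the sectors, we find
\begin{align}
W_{\chi'\chi}&=\cC\big[\br{\xi_{\chi'}}{\xi_\chi}_t\br{\xi_{\chi'}}{\xi_\chi}_h\big],\label{e.WTT}\\
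W_{0\chi}&=\frac{\sqrt2}{Q}\sum_{\chi'}\cC\big[\br{\eta_{\chi'}}{\xi_\chi}_t\br{\xi_{\chi'}}{\xi_\chi}_h+(t\leftrightarrow h)\big],\label{e.WLT}\\
W_{00}&=\frac{2}{Q^2}\sum_{\chi',\chi}\cC\big[\br{\eta_{\chi'}}{\eta_\chi}_t\br{\xi_{\chi'}}{\xi_\chi}_h
+\br{\eta_{\chi'}}{\xi_\chi}_t\br{\xi_{\chi'}}{\eta_\chi}_h+(t\leftrightarrow h)\big].\label{e.WLL}
\end{align}
With Eq.~\eqref{e.defs}, the first two lines become
\begin{align}
W_{\pm\pm}&=\cC[(f\pm g)(D\pm G)],\qquad W_{-+}=\cC[hH],\nonumber\\
W_{0+},\ W_{-0}&=\frac{\sqrt2}Q\,\cC\big[(f'\pm g')(D\pm G)+(h'\pm e')H+(t\leftrightarrow h)\big].
\end{align}
In Eq.~\eqref{e.WLL}, the first product sums to $2\re(f''D+g''G+h''H)$. The second sums to
\begin{align}
(f'+g')(D'+G')^*+(f'-g')^*(D'-G')+(h'+e')(H'-E')+(h'-e')^*(H'+E')^*,
\end{align}
and its partner under $t\leftrightarrow h$ is its complex conjugate. These two add up to $4\re(f'D'^*+g'G'^*+h'H'-e'E')$.

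It remains to insert Eq.~\eqref{e.multi} and compare with Eq.~\eqref{e.WF}. The convolution is even under $(\phi_k,\phi_p)\to(-\phi_k,-\phi_p)$, so the exponentials reduce to a cosine. Every product in $\cW_I$ obeys $(-i)^{\sigma_\varphi+\sigma_\Psi}=(-1)^{\sigma_\varphi\sigma_\Psi}(-i)^{\sigma_I}$. A product $\varphi\Psi$ therefore contributes
\begin{align}
\cP[\varphi\Psi]=(-1)^{\sigma_\varphi\sigma_\Psi}\,
\cC\Big[\cos\big((n_\varphi-\kappa)\phi_k+(n_\Psi-\nu)\phi_p\big)\,\varphi_{K\kappa}\Psi_{N\nu}\Big]
\label{e.P}
\end{align}
to $F^I_{K\kappa,N\nu}$, and we extend $\cP$ linearly to sums. Taking the real part in $W_{00}$ replaces $\cP$ by
\begin{align}
\overline{\cP}=\tfrac12\big[\cP+(-1)^{K+N}\,\cP\big|_{\kappa\to-\kappa,\ \nu\to-\nu}\big].
\end{align}
We arrive at the main result. For any $s$ and $j$, and up to higher powers of $1/Q$ in each line,
\begin{align}
F^T_{K\kappa,N\nu}&=\cP[fD+gG],\label{e.FT}\\
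F^C_{K\kappa,N\nu}&=\cP[fG+gD],\\
F^{TT}_{K\kappa,N\nu}&=\cP[hH],\label{e.FTT}\\
F^{LT}_{K\kappa,N\nu}&=-\frac2Q\,\cP\big[f'D+g'G+h'H+fD'+gG'+hH'\big],\label{e.FLT}\\
F^{LT'}_{K\kappa,N\nu}&=-\frac2Q\,\cP\big[f'G+g'D+e'H+fG'+gD'+hE'\big],\label{e.FLTp}\\
F^{L}_{K\kappa,N\nu}&=\frac4{Q^2}\,\overline{\cP}\big[f''D+g''G+h''H+fD''+gG''+hH''\nonumber\\
&\hspace{24mm}+2\,(f'D'^*+g'G'^*+h'H'-e'E')\big].\label{e.FL}
\end{align}

None of the structure functions counted in Table~\ref{t.blocks} vanishes identically. The last four lines contain $hH$, $h'H$, $e'H$, and $e'E'$, and no symmetry removes a component of these functions. In the first two lines, a component of $f$, $g$, $D$, or $G$ is absent only if its second index is zero, and then the component of its partner is present. Both products are lost only for the entries with $\kappa=\nu=0$ that Eq.~\eqref{e.real} already excludes.

For a nucleon and a spin-3/2 hadron, Eqs.~\eqref{e.FT}--\eqref{e.FTT} are the 128 leading-twist structure functions treated in Ref.~\cite{Zhao24}. Equations~\eqref{e.FLT}--\eqref{e.FL} give the other 160, of which 70 are for rank-3 tensor polarization. For example, the 14 rank-3 structure functions of order $1/Q$ for an unpolarized target are
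\begin{align}
F^{LT}_{00,3\nu}=-\frac2Q\,\cC\Big[&\cos(\phi_k-\nu\phi_p)\big(f'_{00}D_{3\nu}-g'_{00}G_{3\nu}-h_{00}H'_{3\nu}\big)\nonumber\\
&+\cos(\phi_p-\nu\phi_p)\big(f_{00}D'_{3\nu}-h'_{00}H_{3\nu}\big)\Big],\\
F^{LT'}_{00,3\nu}=-\frac2Q\,\cC\Big[&\cos(\phi_k-\nu\phi_p)\big(f'_{00}G_{3\nu}+g'_{00}D_{3\nu}+h_{00}E'_{3\nu}\big)\nonumber\\
&+\cos(\phi_p-\nu\phi_p)\big(f_{00}G'_{3\nu}+e'_{00}H_{3\nu}\big)\Big],
\end{align}
with $\nu=-3,\dots,3$. The structure function corresponding to $F^L_{L,LLL}$ of Ref.~\cite{Zhao24} is
\begin{align}
F^L_{10,30}=-\frac4{Q^2}\,\cC\Big[&g''_{10}G_{30}+g_{10}G''_{30}+2h'_{10}H'_{30}+2e'_{10}E'_{30}\nonumber\\
&+\cos(\phi_k-\phi_p)\big(h''_{10}H_{30}+h_{10}H''_{30}+2f'_{10}D'_{30}+2g'_{10}G'_{30}\big)\Big].
\end{align}

\section{The bounds on the spin transfer}
\label{s.bounds}

The number of unknown functions is large, so it is useful to have predictions that do not depend on them. Positivity bounds on individual PDFs and FFs are known~\cite{BBHM,BM,FDKX}. In this section, we show that their product in Eq.~\eqref{e.WTT} restricts the measurable spin transfer more than the positivity of the cross section does.

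\subsection{Hadrons of any spin}

Let $F_0=F^T_{00,00}$. The transfer from rank $K$ of the target to rank $N$ of the hadron is described by the $(2K+1)\times(2N+1)$ matrix
\begin{align}
\mathsf T^{KN}_{\kappa\nu}=\big(F^T_{K\kappa,N\nu}-iF^C_{K\kappa,N\nu}\big)/F_0 .
\end{align}
Its real part is measured with an unpolarized beam. Let $\|\cdot\|_1$ denote the sum of the singular values. We claim that in the parton model, up to corrections of order $1/Q^2$,
\begin{align}
\big\|\re\mathsf T^{KN}\big\|_1\le\big\|\mathsf T^{KN}\big\|_1\le c_{s,K}\,c_{j,N},\qquad
c_{s,K}^2=\max_{\|a\|=1}\sum_\kappa\big|\langle a|\tau_{K\kappa}|a\rangle\big|^2 .
\label{e.bound}
\end{align}

To prove this, we insert a complete set of states into Eq.~\eqref{e.gramt}. This shows that $\br{\xi_\chi}{\xi_\chi}_t=\Tr(\rho\,\mathsf A_\chi)$ with a positive semidefinite matrix $\mathsf A_\chi$. Likewise $\br{\xi_\chi}{\xi_\chi}_h=\Tr(R\,\mathsf B_\chi)$ with $\mathsf B_\chi\ge0$. We diagonalize both matrices for each flavor and transverse momentum. All weights in $\cC$ are positive, so Eq.~\eqref{e.WTT} takes the form
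\begin{align}
W_{++}=F_0\int d\mu(a,b)\,(2s+1)\langle a|\rho|a\rangle\,\langle b|R|b\rangle ,
\label{e.sep}
\end{align}
where $\mu$ is a positive measure on pairs of unit spin states. Setting $\rho=1/(2s+1)$ and $R=1$ shows that its total weight is one. Comparing Eqs.~\eqref{e.rho} and \eqref{e.WF} with $W_{++}=\cW_T+\cW_C$, we get
\begin{align}
(-i)^{K+N}\,\mathsf T^{KN}_{\kappa\nu}=\int d\mu(a,b)\,\langle a|\tau_{K\kappa}^\dagger|a\rangle\langle b|\tau_{N\nu}^\dagger|b\rangle .
\end{align}
The integrand is a matrix of rank at most one, whose singular value does not exceed $c_{s,K}c_{j,N}$. The triangle inequality gives the second inequality in Eq.~\eqref{e.bound}. The first holds because $\re\mathsf T$ is the average of $\mathsf T$ and its conjugate. The proof applies unchanged to structure functions integrated over a kinematic bin with a positive weight.

The constant cannot be lowered using the symmetries and positivity of the correlators. Take maximizing states $a$ and $b$. At $\phi_k=0$, set $\mathsf A_+\propto|a\rangle\langle a|$, $\mathsf A_-=Y\mathsf A_+Y^\dagger$, and $h=0$, and extend these to other azimuths by rotation. Do the same for the hadron with $b$. Now concentrate $|\bm k_T|$ and $|\bm p_T|$ near nonzero values $k_0$ and $p_0$ with $k_0-p_0=P_{h\perp}/z$. The delta function in $\cC$ forces $\phi_k,\phi_p\to0$, so $\mu$ concentrates on $(a,b)$ and $\|\mathsf T^{KN}\|_1\to c_{s,K}c_{j,N}$.

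The physical reason for Eq.~\eqref{e.sep} is that a photon of definite helicity fixes the helicity of the quark, which then cannot carry spin coherence from the target to the hadron. In the language of quantum information, the spin transfer is an entanglement-breaking map~\cite{HSR}, and the last step of the proof is the separability test of Ref.~\cite{dV}. Separability of spin observables in general is reviewed in Ref.~\cite{AERST}.

\subsection{Spin-3/2 hadrons}

For a nucleon, $c_{1/2,1}=1$. For a pure state $b$ of spin 3/2, let $\rho_b=|b\rangle\langle b|$ and $b_N^2=\sum_\nu|\langle b|\tau_{N\nu}|b\rangle|^2$. Equation~\eqref{e.tau} gives
\begin{align}
\sum_Nb_N^2=4\Tr\rho_b^2=4,\qquad
\sum_N(-1)^Nb_N^2=4\Tr\big(\rho_bY\rho_b^{\mathsf T}Y^\dagger\big)=4\,|b^\dagger Yb^*|^2=0,
\end{align}
because $Y$ is antisymmetric for half-integer spin. Since $b_0=1$, we have $b_2=1$ and $b_1^2+b_3^2=2$. Moreover $b_1=2|\langle\bm\Sigma\rangle|/\sqrt5$, which has the maximum $3/\sqrt5$ and vanishes for $(|\frac32\rangle+|{-\frac32}\rangle)/\sqrt2$. The sharp bounds are therefore
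\begin{align}
\|\mathsf T^{11}\|_1\le\frac3{\sqrt5},\qquad \|\mathsf T^{12}\|_1\le1,\qquad \|\mathsf T^{13}\|_1\le\sqrt2 .
\end{align}
The moduli of entries in distinct rows and columns sum to at most $\|\cdot\|_1$. In particular, the $LLL$ and $TTT$ spin transfers obey
\begin{align}
\big|F^T_{10,30}\big|+2\,\big|F^T_{11,3\nu}\big|\le\sqrt2\,F_0,\qquad \nu=\pm3 .
\label{e.simple}
\end{align}

These bounds do not follow from the positivity of the cross section. Let $U$ map the nucleon states $|{\pm\frac12}\rangle$ to the hadron states $|{\pm\frac32}\rangle$, and take
\begin{align}
W_{++}=W_{--}=F_0\Tr(\rho\,U^\dagger R\,U),
\end{align}
with all other entries zero. This has the form of Eq.~\eqref{e.W}, so every polarized cross section is nonnegative. It also obeys Eq.~\eqref{e.sym}, since $YU=UY$. Using $\tau_{30}=\mathrm{diag}(1,-3,3,-1)/\sqrt5$ and $\tau_{33}=2|\frac32\rangle\langle-\frac32|$, we find $F^T_{10,30}=F_0/\sqrt5$ and $F^T_{11,3\nu}=\sqrt2F_0$ for $\nu=-3$. The left side of Eq.~\eqref{e.simple} is then about $3.28F_0$, while the right side is about $1.41F_0$. For a spin-1/2 baryon such as the $\Lambda$ hyperon, the bound is $\|\mathsf T^{11}\|_1\le1$, while $U=1$ gives 3.

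The proof does not apply to target fragmentation, where both spins belong to a single fracture function~\cite{TV}. A measured violation would thus indicate another production mechanism or a correction beyond the parton model. It could not be removed by any choice of positive correlators.

\section{Summary}
\label{s.summary}

We have considered SIDIS with a target and a produced hadron of arbitrary spins. The cross section contains $(9d^2+\delta)/2$ structure functions, and Eqs.~\eqref{e.FT}--\eqref{e.FL} give each of them at its first nonvanishing power in terms of the two quark-quark correlators. For spin-3/2 production off a nucleon, this raises the number of calculated structure functions from 128 to all 288, and the number with rank-3 tensor polarization from 56 to all 126. We have also derived sharp bounds on the spin transfer, which can be tested with $\Lambda$ or $\Omega$ production at electron-ion colliders.

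The kinematic analysis is exact for one-photon exchange. The other results hold in the parton model, as do those of Ref.~\cite{Zhao24}. We have not proved factorization beyond tree level, where soft gluons and rapidity divergences must be treated for the $1/Q^2$ terms. The bounds use the positivity of the correlators, which renormalization need not preserve~\cite{CRS}. The radiative corrections to both results remain to be calculated.

\appendix
\section{COMPARISON WITH KNOWN LIMITS}

\emph{Unpolarized scattering at twist 3.} With the notation of Ref.~\cite{BDGMMS} on the right-hand sides, our scalar functions are
\begin{align}
f_{00}&=f_1, & h_{00}&=\frac{|\bm k_T|}Mh_1^\perp, & f'_{00}&=x|\bm k_T|f^\perp, & h'_{00}&=-xMh,\nonumber\\
D_{00}&=D_1, & H_{00}&=\frac{|\bm p_T|}{M_h}H_1^\perp, & D'_{00}&=\frac{|\bm p_T|}z\tilde D^\perp, & H'_{00}&=-\frac{M_h}z\tilde H .
\end{align}
With $\hat{\bm h}=\bm P_{h\perp}/P_{h\perp}$, Eq.~\eqref{e.FLT} becomes
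\begin{align}
F^{LT}_{00,00}=-\frac{2M}Q\,\cC\bigg[\frac{\hat{\bm h}\cdot\bm p_T}{M_h}\Big(xhH_1^\perp+\frac{M_h}Mf_1\frac{\tilde D^\perp}z\Big)
+\frac{\hat{\bm h}\cdot\bm k_T}M\Big(xf^\perp D_1+\frac{M_h}Mh_1^\perp\frac{\tilde H}z\Big)\bigg],
\end{align}
which is $F_{UU}^{\cos\phi_h}$ of that reference.

\emph{No gluon or mass terms.} If these are dropped, then $\eta_\chi=k_{T\bar\chi}\xi_\chi$ and $\eta^h_\chi=0$. The primed FFs and $e'$ vanish, while $\varphi'_{K\kappa}=|\bm k_T|\varphi_{K\kappa}$ and $\varphi''_{K\kappa}=\bm k_T^2\varphi_{K\kappa}$ for $\varphi=f,g,h$. This extends the approximation of Cahn~\cite{Cahn} to all spins. In particular,
\begin{align}
F^L_{00,00}=\frac4{Q^2}\,\cC\Big[\bm k_T^2\Big(f_1D_1-\frac{\bm k_T\cdot\bm p_T}{MM_h}h_1^\perp H_1^\perp\Big)\Big].
\end{align}
The same expression follows from contracting the hadronic tensor of Ref.~\cite{BP} twice with $2xP/Q$, once the sign convention for $h_1^\perp H_1^\perp$ is matched through the leading $\cos2\phi_h$ term.

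\emph{A free massive quark.} Let the target and the hadron be free quarks with polarization vectors $\bm S$ and $\bm S_h$. Omitting delta functions, we have $f=D=1$, $g=-S^3$, $h=-S_{T+}$, $G=S_h^3$, and $H=S_{hT+}$. Here $\eta_\chi=-\chi m\xi_{\bar\chi}$, so $f''=m^2f$, $g''=-m^2g$, and $h''=-m^2h^*$. This gives
\begin{align}
\cW_L=\frac{4m^2}{Q^2}\,(1+\bm S\cdot\bm S_h),
\end{align}
as required by the exact Breit frame matrix element of $J^0$, which is $2m$ times the unit matrix in spin space.

\emph{Emission of one gluon.} This limit tests the gluon terms at both powers. Take a massless target quark with $\chi=+$, normalized to $v=1$, which emits a gluon of momentum $l_g$ and wave function $g_sA^\mu\to a^\mu$. Then $l_g^-=(1-x)P^-$, $k^+=-\bm k_T^2/l_g^-$, and $a^+=-2\bm k_T\cdot\bm a_T/l_g^-$. At first order, Eq.~\eqref{e.dirac} reads $k^-u=k_{T-}v+a_{T-}$ and $k^+v+a^+=k_{T+}u$. Its solution is
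\begin{align}
\xi_+=-\frac{a_{T-}}{k_{T-}}-x\frac{a_{T+}}{k_{T+}},\qquad
\eta_+=-x\,a_{T+}\frac{k_{T-}}{k_{T+}} .
\end{align}
For a quark fragmenting into a quark and a gluon, we have $l_g^+=(1-z)p^+$, $p^-=\bm p_T^2/l_g^+$, and $a^-=2\bm p_T\cdot\bm a_T/l_g^+$. The equations $p^+v=p_{T+}u+a_{T+}$ and $p^-u+a^-=p_{T-}v$ give
\begin{align}
\xi^{h\dagger}_+=-\frac{a_{T-}}{z\,p_{T-}}-\frac{a_{T+}}{p_{T+}},\qquad \eta^{h\dagger}_+=a_{T+}.
\end{align}
Each gluon helicity has only one of $a_{T\pm}$ nonzero. Summing over the two, we obtain
\begin{align}
f:f':f''=(1+x^2):x^2k_{T+}:x^2\bm k_T^2,\qquad
D:D':D''=(1+z^2):-z^2p_{T+}:z^2\bm p_T^2 .
\end{align}
In the first case $z\to1$ and $\bm k_T=-\bm q_T$. In the second, $x\to1$ and $\bm p_T=\bm q_T$. In both cases, Eqs.~\eqref{e.FLT} and \eqref{e.FL} give
\begin{align}
\frac{F^{LT}_{00,00}}{F_0}=-\frac{2q_T}Q\,\frac{x^2z^2}{1+x^2z^2},\qquad
\frac{F^{L}_{00,00}}{F_0}=\frac{4q_T^2}{Q^2}\,\frac{x^2z^2}{1+x^2z^2}.
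\end{align}
These are the small-$q_T$ limits of the exact order-$\alpha_s$ results for $\gamma^*q\to qg$~\cite{Mendez,BBDM}.

\end{document}
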